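\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dv}{div}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of the analyticity of water waves]{A short proof of the analyticity of gravity water waves with integrable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escher and Matioc proved that the height function of a steady gravity water wave with integrable vorticity and no stagnation points is analytic in the horizontal variable, with bounds in $C^{1+\alpha}$ up to the free surface. We give a short, self-contained proof. We replace the derivatives in the majorant of the Taylor series by difference quotients. The series then converges automatically, and one absorption argument bounds it independently of the step size. This gives the existence of all horizontal derivatives and their factorial bounds at the same time.
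\end{abstract}

\maketitle

\section{Introduction}

Let $p_0<0$, $0<\alpha<1$ and $\Omega=\R\times(p_0,0)$, with coordinates $(q,p)$. For a scalar, vector or matrix function $f$ on $\Ob$, put
\[
|f|_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad
\|f\|=\|f\|_\infty+|f|_\alpha,\qquad
\|f\|_{1+\alpha}=\|f\|_\infty+\|\nabla f\|.
\]
These two norms define $C^\alpha=C^\alpha(\Ob)$ and $C^{1+\alpha}=C^{1+\alpha}(\Ob)$. Vectors carry the Euclidean norm and matrices the operator norm, so $\|fu\|\le\|f\|\,\|u\|$.

Let $g$ be the gravitational constant, $Q$ the total head, $\gamma\in L^1(p_0,0)$ the vorticity function, and $\Gamma(p)=\int_0^p\gamma$. Following Constantin and Strauss \cite{CS}, a \emph{weak solution} of the water wave problem is a function $h\in C^{1+\alpha}$ with $\inf h_p>0$ such that
\begin{equation}\label{wave}
\begin{aligned}
\Big(\frac{h_q}{h_p}\Big)_q-\Big(\Gamma(p)+\frac{1+h_q^2}{2h_p^2}\Big)_p&=0&&\text{in }\mathcal D'(\Omega),\\
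1+h_q^2+(2gh-Q)h_p^2&=0&&\text{on }p=0,\\
h&=0&&\text{on }p=p_0.
\end{aligned}
\end{equation}
Up to a vertical shift, the streamlines are the graphs of the functions $h(\cdot,p)$, and $p=0$ gives the free surface.

\begin{theorem}
Let $h$ be a weak solution, and choose $M\geq1$ with $\|\nabla h\|\le M$ and $h_p\ge 1/M$. Then $\p_q^mh\in C^{1+\alpha}(\Ob)$ for every $m\in\mathbb N$. Moreover, there is $L>1$, depending only on $\alpha,p_0,g,M$, such that
\begin{equation}\label{main}
\|\p_q^mh\|_{1+\alpha}\le L^{m-2}(m-3)!\qquad\text{for all }m\ge3.
\end{equation}
In particular, all streamlines, including the free surface, are real-analytic.
\end{theorem}

For $2\pi$-periodic $h$ this is the main theorem of Escher and Matioc \cite[Theorem 1.1]{EM}. (Passing to an equivalent H\"older norm only changes $L$.) They remark that periodicity is not needed, and we do not assume it.

\subsection*{Earlier results}
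Lewy \cite{Le} proved that the free surface of an irrotational wave without stagnation points is analytic. Constantin and Escher \cite{CE} proved analyticity of the streamlines below the surface for $\gamma\in C^{1+\alpha}$, and of the surface itself for analytic $\gamma$. Matioc \cite{Ma} treated the streamlines below the surface for bounded $\gamma$. Chen, Li and Wang \cite{CLW} reached the surface for H\"older continuous $\gamma$ by estimating the derivatives $\p_q^mh$ one after another.

Escher and Matioc \cite{EM} extended this method to weak solutions with $\gamma\in L^1$; see \cite{MM} for surface tension. Their proof quotes a linear Schauder estimate \cite[Theorem 3]{CS} and then has three parts. A first induction shows that each $\p_q^mh$ exists and finds the problem it solves. Two lemmas propagate several kinds of factorial bounds through products and reciprocals. A second induction, which splits and estimates the resulting binomial sums, gives \eqref{main}.

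Koch and Nadirashvili \cite{KN} later obtained analyticity of the streamlines and the surface from a general theory of partial analyticity. Their result is local and allows Lipschitz solutions, so in these respects it goes beyond the theorem above. It uses singular integral estimates, a complexified equation and a fixed point argument.

\subsection*{What is new}
The contribution of this note is the proof. With $D$ the horizontal difference quotient of step $\e$, we estimate the single quantity
\[
\sum_{n\ge1}\frac{r^n}{n!}\,\|D^n\nabla h\|.
\]
Because $D$ is a bounded operator, this series is finite and continuous in $r$ before anything is known about higher derivatives of $h$. We can therefore absorb the nonlinear terms directly. Both inductions and the factorial lemmas disappear. We need no complexification, no solvability theory, and no fixed point or implicit function theorem. The only elliptic input is a classical linear a priori estimate of the kind quoted in \cite{EM}. Its proof is included in the appendix, so that no result of the cited papers is used.

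Majorant series go back to Cauchy; see \cite{Bl,CN} for versions that apply once the solution is known to be smooth. Making an analytic norm finite by a regularization and then arguing by continuity is familiar for exponential Fourier weights \cite{HS}. To my knowledge, the regularization by difference quotients has not been used for this problem. We also use the known fact that the surface condition is a conormal condition (see \cite[Section 2.2]{KN}), which removes the need for separate nonlinear boundary estimates.

\section{Two tools}

The first tool is the $C^{1+\alpha}$ Schauder estimate for a linear equation in divergence form.

\begin{lemma}\label{schauder}
Let $a$ be a symmetric $2\times2$ matrix function with $\|a\|\le\Lambda$ and $a\ge\Lambda^{-1}I$. Suppose that $v\in C^{1+\alpha}$ and the vector field $\sigma=(\sigma_1,\sigma_2)\in C^\alpha$ satisfy
\begin{equation}\label{lin}
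\dv\sigma=0\ \text{ in }\mathcal D'(\Omega),\qquad \sigma_2=gv\ \text{ on }p=0,\qquad v=0\ \text{ on }p=p_0.
\end{equation}
Then $\|\nabla v\|\le C\big(\|\sigma-a\nabla v\|+\|v\|\big)$, where $C\ge1$ depends only on $\alpha,p_0,g,\Lambda$.
\end{lemma}

The second tool is the Leibniz rule. For $\e>0$ let
\[
\tau f(q,p)=f(q+\e,p),\qquad Df=\frac{\tau f-f}{\e}.
\]
The operators $\tau$, $D$ and $\nabla$ commute, and $\|\tau f\|=\|f\|$. For $f\in C^\alpha$ and $r\ge0$ define
\[
[f]=\sum_{n\ge1}\frac{r^n}{n!}\|D^nf\|,\qquad N(f)=\|f\|+[f]=\sum_{n\ge0}\frac{r^n}{n!}\|D^nf\|.
\]
Since $\|D^nf\|\le(2/\e)^n\|f\|$, \emph{the seminorm $[f]$ is finite, depends continuously on $r$, and vanishes at $r=0$.}

\begin{lemma}\label{leibniz}
For $f,u\in C^\alpha$,
\begin{equation}\label{comm}
\sum_{n\ge0}\frac{r^n}{n!}\,\|D^n(fu)-fD^nu\|\le[f]\,N(u).
\end{equation}
Consequently, for scalar $f$ and $u$:
\begin{itemize}
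\item[(i)] $[fu]\le\|f\|\,[u]+[f]\,N(u)$;
\item[(ii)] if $fu=1$ and $\|u\|\,[f]\le\frac12$, then $[u]\le2\|u\|^2[f]$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating $D(fu)=f\,Du+(Df)\,\tau u$ gives
\[
D^n(fu)-fD^nu=\sum_{k=1}^n\binom nk(D^kf)\,\tau^kD^{n-k}u.
\]
Take norms, multiply by $r^n/n!$ and sum. The right side becomes the Cauchy product of $[f]$ and $N(u)$. This proves \eqref{comm}, and (i) follows. If $fu=1$, then $D^nu=-u\big(D^n(fu)-fD^nu\big)$ for $n\ge1$. Hence $[u]\le\|u\|\,[f]\,(\|u\|+[u])$, which gives (ii).
\end{proof}

\section{Proof of the theorem}

The constants $\Lambda,K,\delta,C,r_0$ below depend only on $\alpha,p_0,g,M$. In particular, they do not depend on $\e$ or $r$.

\subsection*{Step 1: the difference quotients solve a linear problem}
On the half-plane $\xi_2>0$ consider the following map and its Jacobian:
\[
A(\xi)=\Big(\frac{\xi_1}{\xi_2},\,-\frac{1+\xi_1^2}{2\xi_2^2}\Big),\qquad
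A'(\xi)=\begin{pmatrix}1/\xi_2&-\xi_1/\xi_2^2\\[2pt]-\xi_1/\xi_2^2&(1+\xi_1^2)/\xi_2^3\end{pmatrix}.
\]
The symmetric matrix $A'(\xi)$ is positive definite, since its diagonal entries are positive and its determinant is $\xi_2^{-4}$. Problem \eqref{wave} reads
\[
\dv A(\nabla h)=\gamma(p)\ \text{ in }\mathcal D'(\Omega),\qquad A_2(\nabla h)=gh-\tfrac Q2\ \text{ on }p=0,\qquad h=0\ \text{ on }p=p_0.
\]
Put $w=Dh$. By the fundamental theorem of calculus,
\[
D\big(A(\nabla h)\big)=a\nabla w,\qquad\text{where}\quad a=\int_0^1A'\big((1-s)\nabla h+s\,\tau\nabla h\big)\,ds.
\]
Apply $D^{n+1}$ to the three equations. Since $D$ annihilates $\gamma(p)$ and $Q$, the pair
\begin{equation}\label{pair}
v=D^nw\in C^{1+\alpha},\qquad \sigma=D^n(a\nabla w)\in C^\alpha
\end{equation}
satisfies \eqref{lin} for every $n\ge0$.

\subsection*{Step 2: the coefficients}
For each $s\in[0,1]$, the field $\xi=(1-s)\nabla h+s\,\tau\nabla h$ satisfies
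\[
\|\xi\|\le M,\qquad \xi_2\ge1/M,\qquad \|1/\xi_2\|\le M+M^3,\qquad [\xi]\le[\nabla h].
\]
Thus $\xi$ takes values in a fixed compact subset of the half-plane, and the entries of $A'(\xi)$ are fixed polynomials in $\xi_1$ and $1/\xi_2$. So there is $\Lambda$ with $\|a\|\le\Lambda$ and $a\ge\Lambda^{-1}I$.

Suppose that $[\nabla h]\le\delta$, where $0<\delta\le\frac12(M+M^3)^{-1}<1$. Lemma \ref{leibniz}(ii) gives $[1/\xi_2]\le2(M+M^3)^2[\nabla h]$. Applying Lemma \ref{leibniz}(i) to the finitely many products in $A'(\xi)$ then gives $[A'(\xi)]\le K[\nabla h]$, with $K$ depending only on $M$. Integrating in $s$, we obtain
\begin{equation}\label{coef}
[\nabla h]\le\delta\quad\Longrightarrow\quad[a]\le K\delta.
\end{equation}

\subsection*{Step 3: sum and absorb}
Since $w(q,p)=\int_0^1h_q(q+s\e,p)\,ds$, we have $\|D^nw\|\le\|D^n\nabla h\|$. Lemma \ref{schauder}, applied to \eqref{pair}, therefore gives
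\[
\|D^n\nabla w\|\le C\big(\|D^n(a\nabla w)-aD^n\nabla w\|+\|D^n\nabla h\|\big),\qquad n\ge0.
\]
Multiply by $r^n/n!$, sum over $n$, and use \eqref{comm}:
\begin{equation}\label{key}
N(\nabla w)\le C\,[a]\,N(\nabla w)+C\big(M+[\nabla h]\big).
\end{equation}
Fix $\delta$ as in Step 2 and so small that $CK\delta\le\frac12$. If $[\nabla h]\le\delta$, then \eqref{coef}, \eqref{key} and the finiteness of $N(\nabla w)$ give $N(\nabla w)\le2C(M+1)$. Hence, in that case,
\[
[\nabla h]=\sum_{n\ge0}\frac{r^{n+1}}{(n+1)!}\|D^n\nabla w\|\le r\,N(\nabla w)\le2C(M+1)\,r.
\]
Set $r_0=\delta/(4C(M+1))<1$. We have shown that for $r\le r_0$, the bound $[\nabla h]\le\delta$ implies $[\nabla h]\le\delta/2$. So the continuous function $r\mapsto[\nabla h]$, which vanishes at $0$, never takes the value $\delta$ on $[0,r_0]$. It follows that $[\nabla h]<\delta<1$ at $r=r_0$. In particular,
\begin{equation}\label{unif}
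\|\nabla D^mh\|\le m!\,r_0^{-m}\qquad\text{for all }m\ge1\text{ and all }\e>0.
\end{equation}

\subsection*{Step 4: let $\e\to0$}
Since $D^mh$ vanishes on $p=p_0$, we have $\|D^mh\|_\infty\le|p_0|\,\|\nabla D^mh\|$. As $\e\to0$, $D^mh$ tends to $\p_q^mh$ in $\mathcal D'(\Omega)$. By \eqref{unif} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ on compact subsets of $\Ob$, and the bounds pass to the limit. Thus $\p_q^mh\in C^{1+\alpha}$ and
\[
\|\p_q^mh\|_{1+\alpha}\le(1+|p_0|)\,m!\,r_0^{-m}\qquad\text{for all }m\ge1.
\]
These derivatives are all continuous on $\Ob$, so they are classical. By Taylor's formula, $h(\cdot,p)$ is real-analytic for each $p\in[p_0,0]$, with radius of convergence at least $r_0$ at every point. Finally, for $m\ge3$ we have $m!\le m^3(m-3)!\le3^m(m-3)!$ and $m\le3(m-2)$. Hence \eqref{main} holds with $L=(1+|p_0|)(3/r_0)^3$. \qed

\appendix
\section{The linear estimate}

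Lemma \ref{schauder} is classical. For completeness we prove it by Simon's scaling method \cite{Si}.

Let $x\in\Ob$ and $0<t\le|p_0|/2$. Parallel to each axis there is a segment in $\Ob$ of length $t$ with endpoint $x$. The mean value theorem on these segments gives
\[
\|\nabla v\|_\infty\le4t^{-1}\|v\|_\infty+2t^\alpha|\nabla v|_\alpha.
\]
Taking $t$ small, we see that it suffices to prove
\[
|\nabla v|_\alpha\le C\big(|\sigma-a\nabla v|_\alpha+|v|_\alpha+\|\nabla v\|_\infty\big).
\]
Suppose this fails. Then there are $a_k,v_k,\sigma_k$ satisfying the hypotheses, with
\[
|\nabla v_k|_\alpha=1,\qquad |\sigma_k-a_k\nabla v_k|_\alpha+|v_k|_\alpha+\|\nabla v_k\|_\infty\to0.
\]
Choose $x_k\ne y_k$ in $\Ob$ with $|\nabla v_k(y_k)-\nabla v_k(x_k)|\ge\frac12\rho_k^\alpha$, where $\rho_k=|y_k-x_k|$. Then $\rho_k^\alpha\le4\|\nabla v_k\|_\infty\to0$. On the closed strip $H_k=(\Ob-x_k)/\rho_k$ define
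\[
G_k(z)=\frac{\nabla v_k(x_k+\rho_kz)-\nabla v_k(x_k)}{\rho_k^\alpha},\qquad
S_k(z)=\frac{\sigma_k(x_k+\rho_kz)-\sigma_k(x_k)}{\rho_k^\alpha}.
\]
We have $G_k(0)=0$, $|G_k|_\alpha=1$, and $|G_k(e_k)|\ge\frac12$ at the unit vector $e_k=(y_k-x_k)/\rho_k$. The field $G_k$ is a gradient, $S_k$ is divergence free, and
\[
|S_k(z)-a_k(x_k)G_k(z)|\le\big(|\sigma_k-a_k\nabla v_k|_\alpha+\Lambda\|\nabla v_k\|_\infty\big)|z|^\alpha=o(1)\,|z|^\alpha.
\]
On the lower edge of $H_k$, the first component of $G_k$ is constant. On the upper edge, the second component of $S_k$ has H\"older seminorm at most $|g|\,|v_k|_\alpha$, which tends to $0$.

Extend $G_k$ to $\R^2$ by composing it with the nearest-point projection onto $H_k$. This preserves its H\"older seminorm. The strips $H_k$ contain $0$, and their widths tend to infinity. Along a subsequence, therefore, $H_k$ tends to a set $H$ which is $\R^2$ or a closed half-plane, $e_k\to e\in H$, $a_k(x_k)\to b\ge\Lambda^{-1}I$, and $G_k\to G$ locally uniformly. The limit satisfies
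\[
|G(z)|\le|z|^\alpha,\qquad |G(e)|\ge\tfrac12,
\]
and in the interior of $H$ we have $G=\nabla V$ with $\dv(b\nabla V)=0$. If $H$ is a half-plane, then $\zeta\cdot G$ is constant on $\p H$, where $\zeta=(1,0)$ for a lower edge and $\zeta=(b_{21},b_{22})\ne0$ for an upper edge. If $H=\R^2$, take $\zeta=(1,0)$.

After the linear change of variables $z=b^{1/2}z'$, both $V$ and $\zeta\cdot G$ are harmonic, and hence smooth, in the interior. In the half-plane case, subtract from $\zeta\cdot G$ its boundary value and extend it by odd reflection. In either case we obtain an entire harmonic function of sublinear growth. By Liouville's theorem, $\zeta\cdot G$ is constant on $H$.

In the original variables this means that the Hessian of $V$ annihilates $\zeta$. Being a symmetric $2\times2$ matrix, the Hessian equals $\lambda(z)\,\nu\otimes\nu$, with $\nu$ a unit vector orthogonal to $\zeta$. The equation for $V$ gives $\lambda\,(b\nu\cdot\nu)=0$, so $\lambda=0$. Thus $G$ is constant on $H$, which contradicts $G(0)=0$ and $|G(e)|\ge\frac12$. \qed

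\begin{thebibliography}{99}

\bibitem{Bl} S. Blatt, \emph{On the analyticity of solutions to non-linear elliptic partial differential equations}, arXiv:2009.08762.

\bibitem{CN} M. Cappiello and F. Nicola, \emph{Sharp decay estimates and smoothness for solutions to nonlocal semilinear equations}, arXiv:1501.03622.

\bibitem{CLW} H. Chen, W.-X. Li and L.-J. Wang, \emph{Regularity of traveling free surface water waves with vorticity}, J. Nonlinear Sci. \textbf{23} (2013); arXiv:1112.2730.

\bibitem{CE} A. Constantin and J. Escher, \emph{Analyticity of periodic traveling free surface water waves with vorticity}, Ann. of Math. \textbf{173} (2011), 559--568.

\bibitem{CS} A. Constantin and W. Strauss, \emph{Periodic traveling gravity water waves with discontinuous vorticity}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 133--175.

\bibitem{EM} J. Escher and B.-V. Matioc, \emph{On the analyticity of periodic gravity water waves with integrable vorticity function}, Differential Integral Equations \textbf{27} (2014); arXiv:1311.6288.

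\bibitem{HS} D. Hundertmark and S. Shao, \emph{Analyticity of extremisers to the Airy Strichartz inequality}, arXiv:1101.0012.

\bibitem{KN} H. Koch and N. Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.

\bibitem{Le} H. Lewy, \emph{A note on harmonic functions and a hydrodynamical application}, Proc. Amer. Math. Soc. \textbf{3} (1952), 111--113.

\bibitem{MM} A.-V. Matioc and B.-V. Matioc, \emph{Capillary-gravity water waves with discontinuous vorticity: existence and regularity results}, arXiv:1311.6593.

\bibitem{Ma} B.-V. Matioc, \emph{Analyticity of the streamlines for periodic traveling water waves with bounded vorticity}, Int. Math. Res. Not. IMRN (2011), 3858--3871.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\end{thebibliography}

\end{document}
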